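\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1ex}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Forced symmetry via stresses:\\ A short proof for rotations and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Malestein and Theran's characterization
of generic minimal rigidity for planar frameworks that are forced to keep a
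rotational or a mirror symmetry. For rotations, we observe that multiplying a
stress by the angular velocities of the bars gives another stress, so all the
bars of a circuit turn at the same rate. The combinatorial counts follow at once.
One projective identity then reduces reflections to half-turns.
\end{abstract}

\section{Introduction}
A \emph{$\Gamma$-framework} is a system of rigid bars in the plane, hinged at
their ends, that is symmetric under a group $\Gamma$ and must remain so as it
moves. It is a \emph{cone framework} if $\Gamma$ is generated by the rotation
through $2\pi/k$ about the origin, with $k\ge 2$. It is a \emph{reflection
framework} if $\Gamma$ is generated by a reflection, which we take to be
$\sigma(x,y)=(-x,y)$.

Malestein and Theran \cite{MT15}, and concurrently Jord\'an, Kaszanitzky and
Tanigawa \cite{JKT16}, showed that generic minimal rigidity of these frameworks
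is decided by counting edges in subgraphs of a quotient graph. This paper
reproves that result with elementary linear algebra. The only other tool is the
constant rank theorem, which is used to pass from infinitesimal to finite motions.

\subsection{Algebraic setup and colored graphs}
We use the model of \cite{MT15}. The data are a finite graph $\tilde G$, an action
of $\Gamma$ on $\tilde G$ that is free on vertices and edges, and a positive
length for each edge orbit. Choose representatives $1,\dots,n$ of the vertex
orbits, where $n\ge1$. In each edge orbit, pick an edge joining a representative
$i$ to a translate $\gamma\cdot j$ of a representative, and record it as a
directed edge $e=ij$ with \emph{color} $\gamma_e=\gamma$. The result is the
\emph{colored graph} $G$ of the framework. It may have loops and parallel edges.
Since lengths are positive, we assume throughout that no loop is colored by the
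identity.

A symmetric placement of $\tilde G$ amounts to a \emph{configuration}
$q=(q_1,\dots,q_n)\in(\R^2)^n$. Its \emph{edge vectors} are
\[
   q_e=\gamma_e q_j-q_i \qquad (e=ij\in E(G)).
\]
Given the lengths $\ell_e$, the \emph{realization space} $\mathcal R$ consists of
the $q$ with $\|q_e\|=\ell_e$ for all $e$. The centralizer $\Cent(\Gamma)$ of
$\Gamma$ in the Euclidean group acts on $\mathcal R$. It is $\mathrm{SO}(2)$ for
$k\ge3$, it is $\mathrm O(2)$ for $k=2$, and for the reflection it consists of the
maps $(x,y)\mapsto(\pm x,\pm y+t)$.

A realization $p$ is \emph{rigid} if its class is isolated in
$\mathcal R/\Cent(\Gamma)$, that is, if the orbit of $p$ contains a neighborhood
of $p$ in $\mathcal R$. It is \emph{minimally rigid} if it is rigid and deleting
any one edge of $G$ (one edge orbit of $\tilde G$) destroys rigidity.

\subsection{Main theorems}
Here are the two main theorems of \cite{MT15}. The graph families are defined in
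Section~\ref{sec:graphs}, and genericity is defined just below.

\begin{theorem}\label{thm:cone}
For a generic realization of a cone framework with colored graph $G$, minimal
rigidity holds if and only if $G$ is cone-Laman.
\end{theorem}

\begin{theorem}\label{thm:refl}
For a generic realization of a reflection framework with colored graph $G$,
minimal rigidity holds if and only if $G$ is reflection-Laman.
\end{theorem}

\subsection{Infinitesimal rigidity and stresses}
The \emph{rigidity matrix} at a configuration $p$ is the linear map
\[
   R_G(p)\colon(\R^2)^n\to\R^{E(G)},\qquad
   R_G(p)\,v=\bigl(\ip{p_e}{v_e}\bigr)_{e\in E(G)} .
\]
It depends linearly on $p$. Vectors in its kernel are \emph{infinitesimal
motions}. Dependencies among its rows are \emph{stresses}, so $\omega\in\R^{E(G)}$
is a stress at $p$ when
\begin{equation}\label{eq:stress}
   \sum_e\omega_e\ip{p_e}{u_e}=0\qquad\text{for all }u\in(\R^2)^n .
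\end{equation}
Let $r(G)$ be the maximum rank of $R_G(p)$ over all $p$. As in \cite{MT15}, we call
$p$ \emph{generic} for $G$ if it attains this maximum. The non-generic $p$ form a
proper algebraic subset. We say that $G$ is \emph{independent} if $r(G)=|E(G)|$,
and that $G$ is a \emph{circuit} if it is dependent but becomes independent when
any edge is deleted. Both main theorems come from the following one.

\begin{theorem}\label{thm:indep}
Let $\Gamma$ be a finite rotation group or the group generated by $\sigma$. A
colored graph is independent if and only if it is sparse, in the sense of
\eqref{eq:sparse} below.
\end{theorem}

The difficult direction is that sparse graphs are independent. We never construct
a realization of a sparse graph. Instead we compute the infinitesimal motions of a
circuit. Under such a motion each bar $e$ has an angular velocity $t_e$. For
rotation groups, genericity implies that $(t_e\omega_e)_e$ is a stress whenever
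$\omega$ is. A circuit has only one stress up to scale, so the $t_e$ are all
equal. This determines the rank of the circuit, and hence its number of edges,
which is too large for sparsity.

\subsection{Related work}
The unsymmetric prototype of Theorems \ref{thm:cone} and \ref{thm:refl} is due to
Pollaczek-Geiringer \cite{PG27} and Laman \cite{L70}. The proof in \cite{MT15}
decomposes colored graphs by matroid union and builds special direction networks
on the pieces, with a separate perturbation argument for reflections. The proof in
\cite{JKT16} uses Henneberg-type inductive constructions.

For rotations there are also matroidal proofs. Tanigawa \cite{T15} uses Dilworth
truncation, following Lov\'asz and Yemini \cite{LY82}. Bernstein \cite{B22} deduces
the result from a theorem on Hadamard products of linear spaces, which he proves by
tropical geometry. Antolini, Dewar and Tanigawa \cite{ADT25} give a short derivation
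of Bernstein's theorem from Lov\'asz's theorem on generic hyperplane sections of a
family of subspaces \cite{L77}. Clinch, Nixon, Schulze and Whiteley
\cite[Section 5]{CNSW20} show, by way of the sphere, that mirror and half-turn
symmetry have equivalent infinitesimal rigidity theories. The combination of
\cite{L77,ADT25,B22,CNSW20} is the shortest earlier route that we know, and its
difficulty lies in Lov\'asz's theorem. Section~\ref{sec:cone} needs neither that
theorem nor any result on matroids or submodular functions.

Several of our ingredients are known, although we prove all of them.
Lemma~\ref{lem:stress} is a first-order, symmetric form of Connelly's theorem that
the stresses of a generic framework are shared by all equivalent frameworks
\cite{C05}. Its proof is the standard argument for spaces of matrices of bounded
rank, going back to Flanders \cite{F62}. Turning velocities through a right angle
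is the classical device of parallel redrawing \cite{W96}, also used in \cite{MT15}.
Proposition~\ref{prop:transfer} is the equivalence of \cite{CNSW20} written in
planar coordinates, and Proposition~\ref{prop:finite} is the argument of Asimow and
Roth \cite{AR78} (see \cite{S10} for symmetric frameworks). The step that we have
not found elsewhere is the proof of Proposition~\ref{prop:circuit}.

\subsection{Notation and terminology}
A colored graph $G$ has $n$ vertices and $m$ edges, and primes mark the
corresponding quantities for a subgraph. A \emph{subgraph} consists of a nonempty
set of edges and their endpoints, so it has no isolated vertices. By contrast,
$G-e$ keeps all the vertices of $G$. Isolated vertices contribute zero columns to
the rigidity matrix and do not affect its rank. The rotation through $\pi/2$ is
denoted by $J$. It acts on configurations one point at a time.

\section{Cone- and reflection-Laman graphs}\label{sec:graphs}
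This section gives the sparsity counts and the one fact about colors that we need.

\subsection{The map $\rho$ and the counts}
For a walk $W$ in $G$, let $\rho(W)\in\Gamma$ be the product of the colors along
$W$, where an edge traversed backwards contributes the inverse of its color. A
connected colored graph has \emph{trivial $\rho$-image} if $\rho(W)$ is the
identity for every closed walk $W$. We write $c_0$ for the number of connected
components with trivial $\rho$-image, and $c$ for the number of other components.

A colored graph is \emph{sparse} if every subgraph satisfies
\begin{equation}\label{eq:sparse}
   m'\le 2n'-c'-3c_0' .
\end{equation}
A sparse graph with $m=2n-1$ is called \emph{cone-Laman} when $\Gamma$ is a rotation
group, and \emph{reflection-Laman} when $\Gamma$ is generated by $\sigma$.

\subsection{Collapsed configurations}
Let $K(G)$ be the space of configurations $q$ with $q_e=0$ for every edge $e$.

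\begin{lemma}\label{lem:collapsed}
If $\Gamma$ is a rotation group, then $\dim K(G)=2c_0$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Fix a vertex $b$. The equations
$q_i=\gamma_eq_j$ defining $K(G)$ give $q_b=\rho(W)q_i$ for each walk $W$ from $b$
to $i$, so $q_b$ determines $q$. If the $\rho$-image is non-trivial, then $q_b$ is
fixed by a non-trivial rotation, and $q=0$. If it is trivial, then $\rho(W)$ depends
only on $i$, and every $q_b\in\R^2$ extends to an element of $K(G)$ by
$q_i=\rho(W)^{-1}q_b$.
\end{proof}

\section{Infinitesimal rigidity of cone frameworks}\label{sec:cone}
In this section $\Gamma$ is a rotation group. Then $J$ commutes with all the
colors, so
\begin{equation}\label{eq:J}
   (Jq)_e=Jq_e\qquad\text{for every configuration $q$ and edge $e$.}
\end{equation}
Given $G$, fix a configuration $p$ that is generic for every subgraph and has
$p_e\ne0$ for every edge. Such a $p$ exists, because we only have to avoid finitely
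many proper algebraic subsets. We also write $p$ for its restriction to a subgraph.

Let $H$ be a subgraph. By \eqref{eq:J}, $Jp$ is an infinitesimal motion of $H$, and
it is not in $K(H)$. With Lemma~\ref{lem:collapsed}, this gives
\begin{equation}\label{eq:trivial}
   \ker R_H(p)\supseteq K(H)\oplus\R Jp,
   \qquad\text{and so}\qquad r(H)\le 2n'-2c_0'-1 .
\end{equation}
The heart of the paper is that circuits have no other motions.

\begin{prop}\label{prop:circuit}
If the subgraph $H$ is a circuit, then $\ker R_H(p)=K(H)\oplus\R Jp$.
\end{prop}

\subsection{Proof that Proposition \ref{prop:circuit} implies Theorem
\ref{thm:indep} for rotations}
Both directions are counts.

\paragraph{The Maxwell direction}
Suppose that $G$ is independent. Then so is each subgraph $H$, and
\eqref{eq:trivial} gives $m'=r(H)\le2n'-2c_0'-1$. For connected $H$, this bound is
$2n'-3$ if the $\rho$-image is trivial and $2n'-1$ otherwise. Summing over the
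components of an arbitrary subgraph gives \eqref{eq:sparse}.

\paragraph{The Laman direction}
Suppose that $G$ is dependent. A minimal dependent subgraph $H$ is a circuit, so
$r(H)=m'-1$. By Proposition~\ref{prop:circuit}, $r(H)=2n'-2c_0'-1$. Since
$c'+c_0'\ge1$, we get
\[
   m'=2n'-2c_0'>2n'-c'-3c_0' ,
\]
and $G$ is not sparse. \qed

\subsection{Proof of Proposition \ref{prop:circuit}}
Write $R=R_H$ and $r=r(H)$. Genericity enters through the next lemma, which says
that a stress at $p$ is also a stress at each infinitesimal motion of $p$.

\begin{lemma}\label{lem:stress}
If $\omega$ is a stress of $H$ at $p$ and $R(p)v=0$, then
$\sum_e\omega_e\ip{u_e}{v_e}=0$ for every configuration $u$.
\end{lemma}
\begin{proof}
Choose $w^1,\dots,w^r$ so that $R(p)w^1,\dots,R(p)w^r$ is a basis of the image of
$R(p)$. For real $s\ne0$, the $r+1$ vectors
\[
   R(p+su)w^1,\quad\dots,\quad R(p+su)w^r,\quad R(u)v=s^{-1}R(p+su)v
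\]
lie in the image of $R(p+su)$, which has dimension at most $r$. They are therefore
linearly dependent, and by continuity they remain so at $s=0$. Hence $R(u)v$ lies
in the image of $R(p)$, to which $\omega$ is orthogonal.
\end{proof}

Since $H$ is a circuit, its stresses at $p$ form a line, spanned by some $\omega$.
No entry $\omega_e$ is zero, because the rows of $R_{H-e}(p)$ are independent.

Let $v$ be an infinitesimal motion of $H$. Each $v_e$ is perpendicular to the
nonzero vector $p_e$, so $v_e=t_eJp_e$ for a real number $t_e$. Apply
Lemma~\ref{lem:stress} with $Ju$ in place of $u$, and use \eqref{eq:J}. For every
$u$ we obtain
\[
   0=\sum_e\omega_e\ip{Ju_e}{t_eJp_e}=\sum_e t_e\omega_e\ip{p_e}{u_e}.
\]
By \eqref{eq:stress}, $(t_e\omega_e)_e$ is a stress at $p$, so it equals $t\omega$
for some real $t$. As $\omega$ has no zero entry, $t_e=t$ for all $e$. Thus
$(v-tJp)_e=0$ for all $e$, which says that $v-tJp\in K(H)$. The reverse inclusion
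is \eqref{eq:trivial}. \qed

\paragraph{Remark}
Nothing in this section requires $\Gamma$ to be non-trivial. For the trivial group,
it is a complete proof of the Pollaczek-Geiringer--Laman characterization of
independence.

\section{Infinitesimal rigidity of reflection frameworks}\label{sec:refl}
Equation \eqref{eq:J} fails for reflections, so we change the group. If $G$ is
colored by $\{I,\sigma\}$, let $G^*$ be the same graph with each color $\sigma$
replaced by the half-turn $-I$.

\begin{prop}\label{prop:transfer}
$r(G)=r(G^*)$.
\end{prop}

\subsection{Proof that Proposition \ref{prop:transfer} implies Theorem
\ref{thm:indep} for reflections}
By the proposition, $G$ is independent exactly when $G^*$ is. By
Section~\ref{sec:cone}, this happens exactly when $G^*$ is sparse. The counts
\eqref{eq:sparse} are the same for $G$ and $G^*$. \qed

\subsection{Proof of Proposition \ref{prop:transfer}}
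For a point $z=(x,y)$ with $x\ne0$ and a vector $w=(a,b)$, put
\[
   z^*=\frac1x\,(1,\;y),\qquad A_zw=\frac1x\,(-xa-yb,\;b).
\]
The linear map $A_z$ is invertible, and $z^{**}=z$. Substitution shows that these
maps turn the reflection into the half-turn:
\begin{equation}\label{eq:equiv}
   (\sigma z)^*=-z^*,\qquad A_{\sigma z}(\sigma w)=-A_zw .
\end{equation}
If $z'=(x',y')$ is a second point with $x'\neq0$, then
$xx'(z^*-z'^*)=(x'-x,\;x'y-xy')$, and so
\[
   xx'\ip{z^*-z'^*}{A_zw}
   =\frac{(x-x')(xa+yb)+(x'y-xy')b}{x}
   =\ip{z-z'}{w}.
\]
Adding the same identity for a vector $w'$, with $z$ and $z'$ exchanged, gives
\begin{equation}\label{eq:proj}
   \ip{z'-z}{w'-w}=xx'\,\ip{z'^*-z^*}{A_{z'}w'-A_zw}.
\end{equation}

Let $U$ be the set of configurations $p$ whose points $p_i=(x_i,y_i)$ all have
$x_i\ne0$. For $p\in U$ and any $v$, define $p^*=(p_i^*)_i$ and
$Av=(A_{p_i}v_i)_i$. For an edge $e=ij$, apply \eqref{eq:proj} to $(z,w)=(p_i,v_i)$
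and $(z',w')=(\gamma_ep_j,\gamma_ev_j)$. By \eqref{eq:equiv}, the result is
\[
   \bigl(R_G(p)\,v\bigr)_e=\det(\gamma_e)\,x_ix_j\,\bigl(R_{G^*}(p^*)\,Av\bigr)_e .
\]
Thus $R_G(p)=D\,R_{G^*}(p^*)\,A$, where $D$ is diagonal and both $D$ and $A$ are
invertible. In particular, $R_G(p)$ and $R_{G^*}(p^*)$ have the same rank. The map
$p\mapsto p^*$ is a bijection of $U$, and both maximum ranks are attained on $U$
because $U$ is dense. Hence $r(G)=r(G^*)$. \qed

\section{Generic rigidity}\label{sec:finite}
It remains to relate the rank to finite motions. Here $\Gamma$ is of either type.

\begin{prop}\label{prop:finite}
Let $p$ be a realization that is generic for $G$. Then $p$ is rigid if and only if
$r(G)=2n-1$, and $p$ is minimally rigid if and only if $m=r(G)=2n-1$.
\end{prop}
\begin{proof}
Let $g_t$ be the rotation through angle $t$ in the cone case, and the vertical
translation by $t$ in the reflection case. These maps form a subgroup of finite
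index in $\Cent(\Gamma)$. For $q\ne0$, the curve $t\mapsto g_tq$ preserves edge
lengths, and its velocity at $t=0$ is a nonzero vector in $\ker R_G(q)$. Since also
$R_G(0)=0$, we always have $r(G)\le2n-1$.

The map $q\mapsto(\|q_e\|^2)_e$ has differential $2R_G(q)$, whose rank is $r(G)$ for
all $q$ near $p$. By the constant rank theorem, $\mathcal R$ is a smooth manifold of
dimension $2n-r(G)$ near $p$. If this dimension is $1$, then $p\ne0$, and the regular
curve $g_tp$ covers a neighborhood of $p$ in $\mathcal R$. So $p$ is rigid. If the
dimension is at least $2$, then the orbit of $p$, which is a point or a finite union
of circles or lines, contains no such neighborhood. So $p$ is not rigid.

Now suppose that $r(G)=2n-1$. If $m=2n-1$, then the rows of $R_G(p)$ are independent.
For every edge $e$, it follows that $p$ is generic for $G-e$ with rank $2n-2$, and
therefore not rigid for $G-e$. If $m>2n-1$, then some row $e$ can be deleted without
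lowering the rank. In that case $p$ is generic for $G-e$ with rank $2n-1$, and
therefore still rigid.
\end{proof}

\subsection{Proof of Theorems \ref{thm:cone} and \ref{thm:refl}}
By Proposition~\ref{prop:finite}, a generic realization is minimally rigid exactly
when $G$ is independent and has $2n-1$ edges. By Theorem~\ref{thm:indep}, this holds
exactly when $G$ is sparse and has $2n-1$ edges, which is the definition of a
cone-Laman or reflection-Laman graph. \qed

\begin{thebibliography}{99}\small

\bibitem{ADT25} D.~Antolini, S.~Dewar and S.~Tanigawa.
Dilworth truncations and Hadamard products of linear spaces.
arXiv:2508.04798, 2025.

\bibitem{AR78} L.~Asimow and B.~Roth.
The rigidity of graphs.
\emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{B22} D.~I. Bernstein.
Generic symmetry-forced infinitesimal rigidity: translations and rotations.
\emph{SIAM J. Appl. Algebra Geom.} 6 (2022). arXiv:2003.10529.

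\bibitem{CNSW20} K.~Clinch, A.~Nixon, B.~Schulze and W.~Whiteley.
Pairing symmetries for Euclidean and spherical frameworks.
\emph{Discrete Comput. Geom.} 64 (2020). arXiv:1906.00578.

\bibitem{C05} R.~Connelly.
Generic global rigidity.
\emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{F62} H.~Flanders.
On spaces of linear transformations with bounded rank.
\emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{JKT16} T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa.
Gain-sparsity and symmetry-forced rigidity in the plane.
\emph{Discrete Comput. Geom.} 55 (2016), 314--372.

\bibitem{L70} G.~Laman.
On graphs and rigidity of plane skeletal structures.
\emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{L77} L.~Lov\'asz.
Flats in matroids and geometric graphs.
In \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{LY82} L.~Lov\'asz and Y.~Yemini.
On generic rigidity in the plane.
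\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{MT15} J.~Malestein and L.~Theran.
Frameworks with forced symmetry I: reflections and rotations.
\emph{Discrete Comput. Geom.} 54 (2015), 339--367. arXiv:1304.0398.

\bibitem{PG27} H.~Pollaczek-Geiringer.
\"Uber die Gliederung ebener Fachwerke.
\emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{S10} B.~Schulze.
Symmetry as a sufficient condition for a finite flex.
\emph{SIAM J. Discrete Math.} 24 (2010), 1291--1312.

\bibitem{T15} S.~Tanigawa.
Matroids of gain graphs in applied discrete geometry.
\emph{Trans. Amer. Math. Soc.} 367 (2015). arXiv:1207.3601.

\bibitem{W96} W.~Whiteley.
Some matroids from discrete applied geometry.
In \emph{Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\end{thebibliography}
\end{document}
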